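# Globally power-optimal, drift-robust entangling gates on a trapped-ion quantum computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser power limits the speed and robustness of trapped-ion entangling gates. The minimum-power pulse is known when phase space closes exactly and one gate angle is prescribed. Infidelity budgets, stabilized gate angles and multi-qubit targets add quadratic constraints, which have so far been handled by truncation, concatenation or local search. We show that these problems are exactly convex when the illuminated ions share one pulse. A semidefinite program followed by spectral factorization gives the pulse of least average power for any number of such constraints, in polynomial time and with a certificate of optimality. The method also covers a worst-case infidelity bound over a whole window of mode drift. We prove that the pulses of the $F$-matrix protocol can be improved in power and infidelity simultaneously, apart from a degenerate case. We also prove that an angle-robust gate concatenated from $m$ equally long closed pulses can be run $m$ times faster with the same energy. For long gates of equal duration, the optimal pulse needs $m$ times less power than the best such concatenation.

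---

*Introduction.*—Two-qubit gates account for much of the run time and error of a trapped-ion processor. In the Mølmer-Sørensen (MS) gate [1], a spin-dependent force drives the motional modes around loops in phase space, and the enclosed areas set the gate angle. The loops can be closed by modulating the amplitude [2], phase [3] or frequency [4] of the drive.

Blümel *et al.* [5] found the pulse of least average power with simultaneous amplitude and frequency modulation (AMFM). Closure and its derivatives with respect to the mode frequencies are linear conditions, and the gate angle is a single quadratic condition, so the optimum is an eigenvector. In Ref. [6], Blümel *et al.* lowered the power further by accepting a small infidelity. Their $F$-matrix and extended null-space (ENS) protocols enlarge the space of pulses by whole eigenvectors of an error matrix. Neither protocol is shown to be optimal for a given infidelity, and neither protects the gate angle against drift.

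Protecting the angle requires further quadratic constraints. These have been met with different pulses on the two ions [5], by concatenating pulses [7], by balancing modes [8] and by numerical search [9]. The same obstacle appears in multi-qubit gates driven by a global beam. Shapira *et al.* [10] observed that such systems of quadratic equations are NP-hard for arbitrary matrices. Current large-scale solvers use local optimization [11,12] and do not certify global optimality.

Here we show that the matrices of the MS problem are far from arbitrary. Power, residual motion and gate angles are all linear in the autocorrelation of the pulse, and the autocorrelations of pulses of fixed duration form a convex set. We use this to solve the design problem globally, and we quantify the gain over Refs. [6,7].

The change of variables is borrowed from digital filter design [13,14], and the factorization behind it is classical [15,16]. The same factorization underlies quantum signal processing [17]. For ions, linearity in the tone intensities is familiar as a far-detuned approximation (see, e.g., Ref. [18]). To our knowledge, exact convexity at arbitrary gate time, and the consequences derived below, are new.

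*Protocol.*—We use the Hamiltonian of Refs. [5,6],

$$H(t)=g(t)\sum_{i}\sum_{p=1}^{N}\eta_p^i\,\sigma_x^i\left(a_pe^{-i\omega_pt}+a_p^\dagger e^{i\omega_pt}\right). \tag{1}$$

Here $i$ runs over the illuminated ions, $\omega_p$ are the mode frequencies and $\eta_p^i$ are the Lamb-Dicke parameters. A pulse $g$ is any real, square-integrable function that vanishes outside $[0,\tau]$. Its energy is $E=\int g^2dt$ and its average power is $\bar P=E/\tau$.

Write $\hat g(\omega)=\int g(t)e^{i\omega t}dt$ and introduce the autocorrelation $r(s)=\int g(t+s)g(t)\,dt$. Substituting $s=t_2-t_1$ in the usual double integrals gives

$$E=r(0),\qquad S(\omega)\equiv|\hat g(\omega)|^2=2\int_0^\tau r(s)\cos(\omega s)\,ds, \tag{2}$$

$$\chi_{ij}=\sum_p\eta_p^i\eta_p^j\,\Theta(\omega_p),\qquad \Theta(\omega)=\int_0^\tau r(s)\sin(\omega s)\,ds. \tag{3}$$

The gate is $\exp(2i\chi_{ij}\sigma_x^i\sigma_x^j)$, and it is maximally entangling for $|\chi_{ij}|=\pi/8$. For a two-qubit gate with target angle $\chi_0$ and thermal occupations $\bar n_p$, the average gate infidelity is at most

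$$f=\frac45\Big\{\sum_p(2\bar n_p+1)\big[(\eta_p^i)^2+(\eta_p^j)^2\big]S(\omega_p)+4(\chi_{ij}-\chi_0)^2\Big\}, \tag{4}$$

and it equals $f$ to leading order (Supplemental Material Sec. S1). At $\bar n_p=0$ and $\chi_{ij}=\chi_0$, this is the infidelity used in Ref. [6].

We define a *specification* as a condition $(y_a)_{a\in A}\in\mathcal C$. Each $y_a=\int_0^\tau r(s)k_a(s)\,ds$ has a bounded real kernel $k_a$, the set $\mathcal C$ is nonempty, closed and convex, and the index set $A$ may be infinite. Any combination of the following requirements is a specification:

- **Closure to order $K$**, meaning $\hat g^{(l)}(\omega_p)=0$ for all $p$ and $l\le K$. A zero of $\hat g$ of order $l$ is a zero of $S$ of order $2l$, so this is equivalent to $S^{(2l)}(\omega_p)=0$ for $l\le K$.
- **Prescribed angles** $\chi_{ij}$, for one pair or for all pairs under a global beam, and prescribed values of any of their derivatives with respect to the mode frequencies.
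- **Worst-case infidelity** $f\le\epsilon$ for every drift of $\omega_p$ and $\eta_p^i$ in a given set. This is convex because Eq. (4) is convex in $S$ and $\chi_{ij}$.
- **Spectral masks**, including $S(0)=0$, which cancels carrier excitation to first order.

Let $E^*$ be the least energy of a pulse that meets the specification, with $E^*=\infty$ if none does. The following property makes $E^*$ computable (Sec. S2).

**Result 1 (merging).** *For any pulses $g_1,\dots,g_m$ of duration $\tau$, there is a single real pulse of duration $\tau$ whose autocorrelation is $r_1+\dots+r_m$. Its energy, its spectrum $S(\omega)$ and its phase $\Theta(\omega)$ are the sums of the individual ones, at every $\omega$.*

The merged pulse is not the superposition $\sum_ng_n$, which contains interference terms. It also need not be antisymmetric about $\tau/2$, so it generally lies outside the Fourier-sine basis of Refs. [6,10].

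For real multipliers $\lambda_a$, finitely many of them nonzero, let $Q_\lambda$ be the integral operator on $[0,\tau]$ with kernel $\frac12\sum_a\lambda_ak_a(|t-t'|)$. Then $\lambda\cdot y=\langle g,Q_\lambda g\rangle$.

**Result 2 (certificate).** *For every specification,*

$$E^*=\sup\Big\{\inf_{y\in\mathcal C}\lambda\cdot y\ :\ Q_\lambda\preceq 1\Big\}. \tag{5}$$

*If $E^*$ is finite, some pulse attains it.*

Thus every power budget below the optimum can be proved insufficient by bounding the top eigenvalue of one operator. This includes specifications that cannot be met at any power.

To construct the pulse, we use the form produced by an arbitrary waveform generator,

$$g(t)=\sum_{n=0}^{L-1}x_n\,\phi(t-n\Delta). \tag{6}$$

The samples $x_n$ are real, and $\phi$ is any fixed real waveform supported in $[0,\tau-(L-1)\Delta]$. Then

$$r(s)=\sum_{|d|<L}\rho_d\,r_\phi(s-d\Delta),\qquad \rho_d=\rho_{-d}=\sum_nx_nx_{n+d},$$

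so $E$ and all $y_a$ are linear in $\rho$. The protocol has two steps. First, solve the convex program

$$\min\ E(\rho)\quad\text{subject to}\quad y(\rho)\in\mathcal C,\quad \rho_d=\sum_nX_{n,n+d},\quad X\succeq0, \tag{7}$$

where $X$ is a real symmetric $L\times L$ matrix. Second, factor $\sum_d\rho_de^{id\vartheta}=|\sum_nx_ne^{in\vartheta}|^2$ by taking one root from each reciprocal pair. The coefficients $x_n$ are the samples of the pulse.

**Result 3 (algorithm).** *The protocol returns a global minimizer among all pulses of the form (6), whatever the rank of $X$.*

*Suppose further that the kernels have Lipschitz constant at most $k'$ and that $E^*\le E_{\max}$. Take piecewise-constant pulses with $L\ge k'\tau^2E_{\max}/\zeta$, and allow each $y_a$ a tolerance $\zeta$. Then the returned pulse has energy at most $E^*$, the optimum over all pulse shapes.*

For finitely many linear or convex quadratic constraints, Eq. (7) is a semidefinite program and is solved in polynomial time. Drift windows reduce to this case on a grid (Sec. S3). In particular, minimum-average-power design of global-beam multi-qubit gates with prescribed angles takes polynomial time.

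Results 2 and 3 extend to two ions driven by different pulses $g_i$ and $g_j$, with the mean of the two energies as the cost. Set $g_\pm=(g_i\pm g_j)/2$. The angle is then $\chi_{ij}[g_+]-\chi_{ij}[g_-]$, and one optimizes two autocorrelations. This is exact for closure to any order combined with any convex conditions on the angle. It therefore gives the minimum-power version of the two-pulse stabilization of Ref. [5]. It is also exact for leading-order infidelity budgets when $|\eta_p^i|=|\eta_p^j|$, as for mirror-image ions in a symmetric trap (Sec. S3).

*Comparison.*—Within the model (1), no protocol can meet a specification with less power than $E^*/\tau$. We now show that two established protocols use strictly more.

Consider first the problem of Ref. [6]: fix $\chi_{ij}=\chi_0$, taken positive for definiteness, and require $f\le\epsilon$ without drift. Assume that an exact gate exists. Equation (5) then gives the whole trade-off curve,

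$$\bar P(\epsilon)=\frac1\tau\sup_{\mu\ge0}\frac{\chi_0-\mu\epsilon}{\Lambda(\mu)},\qquad \Lambda(\mu)=\max_{E=1}\,(\chi_{ij}-\mu f_\alpha), \tag{8}$$

where $f_\alpha$ is the displacement part of Eq. (4). This two-constraint case can also be obtained from classical results on the joint range of quadratic forms [19]. Those results do not extend to many constraints.

Let $\mathcal K$ and $F$ be the angle and infidelity matrices of Ref. [6]. Let $\vec A$ be the amplitude vector that the $F$-matrix protocol returns, and let $\vec b$ be the part of $\mathcal K\vec A$ outside the retained subspace. We have $\vec b=0$ only if $\vec A$ is already an eigenvector of the untruncated $\mathcal K$.

**Result 4 (gain over truncation).** *Let $\vec b\ne0$. If the $F$-matrix pulse has $f>0$, then another pulse with the same angle and duration has both strictly lower power and strictly lower infidelity. If the retained subspace is $\ker F$, so that the pulse is the exact AMFM pulse with power $\bar P_0$, then*

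$$\bar P(\epsilon)\le\bar P_0\Big[1-\frac{\sqrt{5\gamma\epsilon}}{\chi_0}+O(\epsilon)\Big],\qquad \gamma=\vec b^{\,T}F^{+}\vec b>0, \tag{9}$$

*where $F^+$ is the pseudoinverse.*

Truncation saves nothing until the budget admits a whole eigenvector, whereas the optimum saves an amount of order at least $\sqrt\epsilon$. The first statement also holds for ENS, with that protocol's own error matrix in place of $F$ (Sec. S4).

Consider next gates whose angle is stabilized. We require closure to order $K$, the angle $\chi_{ij}=\chi_0\neq0$, and the vanishing of the first $J\le2K+1$ derivatives of $\chi_{ij}$ under a uniform drift $\omega_p\to\omega_p+\delta$. Call the optimal energy $E^*(\tau)$.

Jia *et al.* [7] achieve $K=J=1$ by playing two closed pulses in succession. More generally, we call a sequence of $m$ pulses, each of duration $\tau/m$ and each closed to order $K$, an *$m$-fold concatenation*.

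Put $c_p=\eta_p^i\eta_p^j$, $c_+=\max_pc_p$ and $c_-=-\min_pc_p$. If the two ions share a mode, orthogonality of the mode vectors makes both $c_+$ and $c_-$ positive. We assume this, and we assume that the $\omega_p$ are distinct and positive.

**Result 5 (gain over concatenation).**

*(a) Every $m$-fold concatenation that meets these conditions can be replaced by one pulse of duration $\tau/m$ that meets them with the same energy.*

*(b) As $\tau\to\infty$, $\tau E^*(\tau)\to C_{K,J}$ with $0<C_{K,J}<\infty$. The power of the best $m$-fold concatenation, divided by the optimal power at the same total duration, tends to $m$.*

*(c) The constants satisfy*

$$C_{0,0}=\frac{4\pi|\chi_0|}{\max(c_+,c_-)},\qquad C_{0,1}=\frac{4\pi|\chi_0|}{\sqrt{c_+c_-}}. \tag{10}$$

*If $c_+=c_-$, then $C_{K,1}=C_{K,0}$ for every $K$.*

The proof is in Sec. S5. By (a), the gate of Ref. [7] can be made twice as fast with no extra energy. By (c), first-order angle stabilization is asymptotically free for two ions whose two modes couple with equal strength. For comparison, the two-ion example of Ref. [7] needs a Rabi frequency of 68.08 kHz with angle stabilization and 47.21 kHz without, a power ratio of 2.08. Our result identifies a factor of 2 as a cost of concatenation, which the optimal pulse avoids for long gates.

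*Outlook.*—For a shared MS pulse, the trade-off between average power, duration, infidelity and static mode drift can now be computed exactly. The same computation bounds from below the power of every other design.

These results are analytical, and we report no simulation or experiment. They hold within Eq. (1), so corrections beyond the Lamb-Dicke regime and higher-order carrier terms must be checked separately. Peak power and sensitivity to timing errors are not determined by the autocorrelation, and we do not optimize them. The different choices of roots in the factorization leave Eqs. (2)–(4) unchanged, and can be used to improve such quantities. The problem with many independently addressed ions remains open.

## References

[1] A. Sørensen and K. Mølmer, Phys. Rev. A **62**, 022311 (2000).
[2] S.-L. Zhu, C. Monroe, and L.-M. Duan, Europhys. Lett. **73**, 485 (2006).
[3] T. J. Green and M. J. Biercuk, Phys. Rev. Lett. **114**, 120502 (2015).
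[4] P. H. Leung *et al.*, Phys. Rev. Lett. **120**, 020501 (2018).
[5] R. Blümel, N. Grzesiak, N. Pisenti, K. Wright, and Y. Nam, npj Quantum Inf. **7**, 147 (2021).
[6] R. Blümel *et al.*, Phys. Rev. Lett. **126**, 220503 (2021); arXiv:2101.07887.
[7] Z. Jia *et al.*, arXiv:2210.04814.
[8] B. P. Ruzic *et al.*, arXiv:2210.02372.
[9] M. Kang *et al.*, Phys. Rev. Applied **16**, 024039 (2021).
[10] Y. Shapira *et al.*, Phys. Rev. A **101**, 032330 (2020); arXiv:1911.03073.
[11] L. Peleg *et al.*, arXiv:2307.09566.
[12] Y. Huang *et al.*, arXiv:2606.27266.
[13] S.-P. Wu, S. Boyd, and L. Vandenberghe, in *Applied and Computational Control, Signals, and Circuits*, Vol. 1 (Birkhäuser, 1999), p. 215.
[14] T. N. Davidson, Z.-Q. Luo, and K. M. Wong, IEEE Trans. Signal Process. **48**, 1433 (2000).
[15] B. Dumitrescu, *Positive Trigonometric Polynomials and Signal Processing Applications* (Springer, 2007).
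[16] R. P. Boas and M. Kac, Duke Math. J. **12**, 189 (1945).
[17] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).
[18] Y. Zhang and Z. Zhang, arXiv:2610.12314.
[19] B. T. Polyak, J. Optim. Theory Appl. **99**, 553 (1998).
[20] Y. Wu, S.-T. Wang, and L.-M. Duan, Phys. Rev. A **97**, 062325 (2018).
[21] M. Grötschel, L. Lovász, and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization* (Springer, 1988).

---

# Supplemental Material

## S1. Infidelity bound

We follow the standard treatment [20]. The Magnus series of Eq. (1) ends at second order. Let $s=(s_i,s_j)\in\{\pm1\}^2$ be the $\sigma_x$ eigenvalues, and write $\eta_p\cdot s=\eta_p^is_i+\eta_p^js_j$. Up to a global phase, the propagator multiplies the state $s$ by $e^{2i\chi_{ij}s_is_j}$ and displaces mode $p$ by $-i\hat g(\omega_p)\,\eta_p\cdot s$.

The displacements of a given mode are collinear, so they produce no relative phases. The entanglement fidelity for thermal motion is therefore $\mathcal F=\langle e^{-a}\cos b\rangle$, averaged uniformly over $s$ and $s'$, with

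$$a=\sum_p(\bar n_p+\tfrac12)S(\omega_p)\,[\eta_p\cdot(s-s')]^2,\qquad b=2(\chi_{ij}-\chi_0)(s_is_j-s_i's_j').$$

The average gate infidelity is $\frac45(1-\mathcal F)$. For $a\ge0$ we have $1-e^{-a}\cos b\le a+b^2/2$, with equality to leading order. The two averages needed are

$$\langle[\eta_p\cdot(s-s')]^2\rangle=2[(\eta_p^i)^2+(\eta_p^j)^2],\qquad \langle(s_is_j-s_i's_j')^2\rangle=2.$$

Inserting them gives Eq. (4).

## S2. Merging and certificates

We use the Fejér-Riesz theorem [15] in the following form. If $\rho_d=\rho_{-d}$ are real and $\sum_{|d|<L}\rho_de^{id\vartheta}\ge0$ for all $\vartheta$, then this polynomial equals $|\sum_{n=0}^{L-1}x_ne^{in\vartheta}|^2$ for some real $x_n$.

*Proof of Result 1.* This is a form of the factorization in Ref. [16], and we include a short proof. Let $\Pi_L$ average a function over each of $L$ equal subintervals of $[0,\tau]$. The spectrum of $\Pi_Lg_n$ is $|\hat\phi(\omega)|^2$ times a nonnegative trigonometric polynomial in $\omega\tau/L$ of degree less than $L$, where $\phi$ is the indicator of $[0,\tau/L]$.

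Apply the Fejér-Riesz theorem to the sum of these polynomials. This gives a real, piecewise-constant pulse $G_L$ with

$$|\hat G_L(\omega)|^2=\sum_n|\widehat{\Pi_Lg_n}(\omega)|^2 .$$

By Parseval's identity, $\|G_L\|^2\le\sum_n\|g_n\|^2$. A subsequence therefore converges weakly to a real $G\in L^2[0,\tau]$, and along it $\hat G_L(\omega)\to\hat G(\omega)$ for every $\omega$. Since $\Pi_Lg_n\to g_n$ in norm, we obtain $|\hat G|^2=\sum_n|\hat g_n|^2$. The spectrum is the Fourier transform of the autocorrelation, which proves the claim. ∎

*Proof of Result 2.* If $g$ meets the specification and $Q_\lambda\preceq1$, then $E\ge\lambda\cdot y[g]\ge\inf_{\mathcal C}\lambda\cdot y$. So $E^*$ is at least the right side of Eq. (5).

For the converse, give $\mathbb R^A$ the product topology and let $Y_E=\{y[g]:\|g\|^2\le E\}$. Each $y_a$ is the quadratic form of a Hilbert-Schmidt operator, so it is weakly continuous on the ball $\|g\|^2\le E$. This ball is weakly compact, so $Y_E$ is compact. The same facts, with weak lower semicontinuity of the norm, show that a finite $E^*$ is attained. Applying Result 1 to $\sqrt\theta\,g_1$ and $\sqrt{1-\theta}\,g_2$ shows that $Y_E$ is convex.

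For $0\le E<E^*$, the sets $Y_E$ and $\mathcal C$ are disjoint. They are therefore strictly separated by a continuous linear functional, which is a finitely supported $\lambda$:

$$E\,\Lambda=\max_{Y_E}\lambda\cdot y<\inf_{\mathcal C}\lambda\cdot y,\qquad \Lambda=\sup\operatorname{spec}Q_\lambda\ge0 .$$

If $\Lambda>0$, then $\lambda/\Lambda$ is admissible in Eq. (5) and has value greater than $E$. If $\Lambda=0$, every positive multiple of $\lambda$ is admissible and the supremum is infinite. Letting $E\uparrow E^*$ finishes the proof. The case $E^*=0$ is covered by $\lambda=0$. ∎

## S3. Semidefinite protocol

*Proof of Result 3.* A pulse of the form (6) gives the point $X=xx^T$ of Eq. (7), with the same $E$ and $y$. Conversely, any $X\succeq0$ gives

$$\sum_d\rho_de^{id\vartheta}=\sum_{n,n'}X_{nn'}e^{i(n'-n)\vartheta}\ge0 .$$

By the Fejér-Riesz theorem, some real $x$ has the same $\rho$, and hence the same $E$ and $y$. The two problems are thus equivalent.

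For the second statement, let $g$ be an optimal pulse and let $\Delta=\tau/L$. Replacing $g$ by $\Pi_Lg$ does not increase the energy. In the expression

$$y_a=\frac12\iint g(t)g(t')\,k_a(|t-t'|)\,dt\,dt',$$

this replacement amounts to averaging the kernel over each $\Delta\times\Delta$ cell. The mean distance from a point to the points of its subinterval is at most $\Delta/2$, so $k_a$ changes by at most $k'\Delta$. Therefore

$$|y_a[\Pi_Lg]-y_a[g]|\le\frac{k'\Delta}{2}\Big(\int|g|\,dt\Big)^2\le\frac{k'\tau^2E^*}{2L}\le\frac\zeta2 . \tag{S1}$$

So $\Pi_Lg$ is feasible for the program with tolerance $\zeta$, and the value of that program is at most $E^*$. ∎

*Cost.* For piecewise-constant pulses, $E=\Delta\operatorname{tr}X$, so the search can be restricted to the bounded set $\Delta\operatorname{tr}X\le E_{\max}$. Such a program is solved to additive accuracy $\zeta'$, in objective and constraints, in time polynomial in its size and $\log(1/\zeta')$ [21]. Adding a small multiple of the identity to $X$ makes the trigonometric polynomial strictly positive. The factorization then amounts to finding the roots of a polynomial of degree at most $2L-2$. The total cost is polynomial in the input size and in $k'\tau^2E_{\max}/\zeta$.

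*Drift windows.* Since $|r(s)|\le E$, Eqs. (2) and (3) give $|S'|\le\tau^2E$ and $|\Theta'|\le\tau^2E/2$. A grid of spacing $\zeta/(\tau^2E_{\max})$ therefore controls $S$ and $\Theta$ to within $\zeta$ over an entire frequency window. One grid suffices for uniform drift.

Suppose instead that each mode drifts independently in its own interval, with separate budgets for displacement and angle error. The extremes of both sums over $p$ are then taken term by term, so $N$ one-dimensional grids suffice.

*Two pulses.* With pulses $g_i$ and $g_j$, the product $g(t_2)g(t_1)$ in the gate angle is replaced by

$$\tfrac12[g_i(t_2)g_j(t_1)+g_j(t_2)g_i(t_1)]=g_+(t_2)g_+(t_1)-g_-(t_2)g_-(t_1).$$

In addition, $(E_i+E_j)/2=E_++E_-$ and $(S_i+S_j)/2=S_++S_-$. Both $g_i$ and $g_j$ close to order $K$ exactly when both $g_+$ and $g_-$ do.

The leading-order displacement error involves $(\eta_p^i)^2S_i+(\eta_p^j)^2S_j$. If $|\eta_p^i|=|\eta_p^j|$, this is a multiple of $S_++S_-$. Otherwise, using the larger weight for both ions gives a conservative bound of that form.

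All these quantities are linear in the pair $(r_+,r_-)$, and $g_+$ and $g_-$ can be chosen independently. The proofs above apply with merging and factorization performed separately on $g_+$ and $g_-$. The matrix $X$ and the operator $Q_\lambda$ then have two diagonal blocks.

## S4. Comparison with truncation

To obtain Eq. (8), take $y=(\chi_{ij},f_\alpha)$ and $\mathcal C=\{\chi_0\}\times(-\infty,\epsilon]$. A multiplier with positive value in Eq. (5) has the form $\lambda=(a,-a\mu)$ with $a>0$ and $\mu\ge0$, and its value is $a(\chi_0-\mu\epsilon)$. The condition $Q_\lambda\preceq1$ reads $a\Lambda(\mu)\le1$. Since an exact gate exists, $\Lambda(\mu)>0$, and the best choice is $a=1/\Lambda(\mu)$.

*Proof of Result 4.* In the sine basis, with real symmetric $\mathcal K$ and $F$,

$$\bar P=\tfrac12|\vec A|^2,\qquad \chi_{ij}=\vec A^T\mathcal K\vec A,\qquad f_\alpha=\tfrac45\vec A^TF\vec A .$$

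The retained subspace $V$ is spanned by eigenvectors of $F$. Since $\vec A\in V$ and $\vec b\perp V$, we have $\vec b^{\,T}\vec A=\vec b^{\,T}F\vec A=0$ and $\vec b^{\,T}\mathcal K\vec A=|\vec b|^2$.

Replace $\vec A$ by $\vec A+t\vec b$. The power and $f_\alpha$ change by $O(t^2)$, while the angle becomes $\chi_0+2t|\vec b|^2+O(t^2)$. Now rescale the pulse to restore the angle. Both the power and the infidelity are multiplied by

$$1-2t|\vec b|^2/\chi_0+O(t^2),$$

which is less than 1 for small $t>0$. The argument uses only the invariance of $V$ under $F$. It therefore applies to ENS with $F$ replaced by the matrix $\Gamma=M^TM$ of Ref. [6].

If $V=\ker F$, use $\vec A+tF^+\vec b$ instead. The added vector is again orthogonal to $V$, and the angle becomes $\chi_0+2t\gamma+O(t^2)$. After rescaling,

$$f=\tfrac45t^2\gamma\,[1+O(t)],\qquad \bar P=\bar P_0\,[1-2t\gamma/\chi_0+O(t^2)].$$

Setting $f=\epsilon$ gives Eq. (9). ∎

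## S5. Comparison with concatenation

*Proof of Result 5(a).* If segment $g_n$ starts at time $t_n$, the concatenation has

$$\Theta(\omega)=\sum_n\Theta_n(\omega)+\sum_{n>n'}\operatorname{Im}\big[e^{i\omega(t_n-t_{n'})}\hat g_n(\omega)\hat g_{n'}(\omega)^*\big].$$

Each cross term has a zero of order at least $2K+2$ at every $\omega_p$. It does not contribute to the angle or to its first $2K+1$ derivatives.

Merge the segments by Result 1. The resulting pulse has duration $\tau/m$, the same total energy, and phase $\sum_n\Theta_n$. Its spectrum is $\sum_nS_n$, so it closes to order $K$. ∎

Conversely, a pulse of duration $\tau/m$ padded with zeros is an $m$-fold concatenation. The best concatenation therefore has energy exactly $E^*(\tau/m)$, and the ratio in (b) follows once we prove $\tau E^*(\tau)\to C_{K,J}$.

*Proof of Result 5(b).*

*Step 1: spectral form of the constraints.* For $\operatorname{Im}z>0$,

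$$\int_0^\tau r(s)e^{izs}ds=\frac{i}{2\pi}\int\frac{S(\nu)}{z-\nu}\,d\nu .$$

Differentiate $l\le2K+1$ times and let $z\to\omega_p$ vertically. For a pulse closed to order $K$, the function $S(\nu)/|\omega_p-\nu|^{l+1}$ is integrable, so dominated convergence applies. The imaginary part gives

$$\Theta^{(l)}(\omega_p)=(-1)^l\,l!\,M_l(S;\omega_p),\qquad M_l(S;\omega)=\frac1{2\pi}\int\frac{S(\nu)\,d\nu}{(\omega-\nu)^{l+1}} .$$

Define $D\in\mathbb R^{J+1}$ by $D_l=\tau^{-l}\sum_pc_pM_l(S;\omega_p)$. The angle conditions become $D=\chi_0e_0$, where $e_0,\dots,e_J$ are the unit vectors.

*Step 2: the limiting problem.* Let $\mathcal U$ be the space of complex $u\in L^2[0,1]$ with $\int t^lu\,dt=0$ for $l\le K$. The $(K+1)$-fold antiderivative of such a $u$ is supported in $[0,1]$ and has norm at most $\|u\|$. Using $|x|^{-l}\le1+|x|^{-2K-2}$, we find

$$\frac1{2\pi}\int|\hat u(x)|^2|x|^{-l}dx\le2\|u\|^2,\qquad 0\le l\le2K+2. \tag{S2}$$

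Put $I_l[u]=M_l(|\hat u|^2;0)$ for $l=0,\dots,J$. For $v\in\mathbb R^{J+1}$, define

$$\mathcal N(v)=\inf\Big\{\sum_n\|u_n\|^2:\ \sum_nc_{p_n}I[u_n]=v\Big\}, \tag{S3}$$

where the infimum runs over finite families of modes $p_n$ and functions $u_n\in\mathcal U$.

The vectors $I[u]$ span $\mathbb R^{J+1}$, even if $u$ is restricted to be smooth with support inside $(0,1)$. To see this, suppose $\lambda\cdot I[u]=0$ for all such $u$. Take $u=\partial_t^{K+1}(\psi e^{-i\xi t})$ with a smooth bump $\psi$. Then

$$\int|\hat\psi(x-\xi)|^2\sum_l\lambda_l(-x)^{2K+1-l}dx=0\quad\text{for all }\xi .$$

Convolution with $|\hat\psi|^2$ preserves the degree of a polynomial, so $\lambda=0$.

The $c_p$ take both signs, so $\mathcal N$ is finite everywhere. It is convex, and hence continuous. Equation (S2) gives $\mathcal N(\chi_0e_0)>0$. We now show that $C_{K,J}=2\mathcal N(\chi_0e_0)$.

*Step 3: upper bound.* Let $u\in\mathcal U$ be smooth with support inside $(0,1)$. Such functions are dense in $\mathcal U$, and $I$ is continuous by Eq. (S2). For a mode $p$, define

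$$Z_p(\nu)=\prod_{\omega}\Big(\frac{\nu-\omega}{\omega_p-\omega}\Big)^{K+1},\qquad h(t)=Z_p(i\partial_t)\big[\tau^{-1}u(t/\tau)e^{-i\omega_pt}\big],$$

where the product runs over the $2N-1$ frequencies $\pm\omega_q$ other than $\omega_p$. The function $h$ is supported in $[0,\tau]$. Its transform $\hat h(\nu)=Z_p(\nu)\,\hat u(\tau(\nu-\omega_p))$ has a zero of order at least $K+1$ at every $\pm\omega_q$.

Merging $\sqrt2\operatorname{Re}h$ and $\sqrt2\operatorname{Im}h$ gives a real pulse with spectrum $|\hat h(\nu)|^2+|\hat h(-\nu)|^2$. This pulse closes to order $K$. Substituting $x=\tau(\nu-\omega_p)$ and using the rapid decay of $\hat u$, we obtain

$$\tau E\to2\|u\|^2,\qquad D\to c_pI[u]\qquad(\tau\to\infty). \tag{S4}$$

Here only the pole at $\nu=\omega_p$ contributes in the limit. Every other pole is cancelled by $Z_p^2$ and contributes $O(1/\tau)$.

Fix $\zeta>0$ and merge the pulses of a nearly optimal smooth family in Eq. (S3). For large $\tau$, this gives $\tau E\le2\mathcal N(\chi_0e_0)+\zeta$ and $\|D-\chi_0e_0\|_1\le\zeta$.

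To remove the remaining error, fix $2(J+1)$ smooth families, independent of $\zeta$, that realize the vectors $\pm e_l$. For large $\tau$, the vectors $D$ of their pulses lie within $1/2$ of $\pm e_l$ in the 1-norm. Their convex hull then contains the 1-norm ball of radius $1/2$, as a comparison of support functions shows. A nonnegative combination of total weight at most $2\zeta$ therefore cancels the error exactly. Merging it in adds $O(\zeta)$ to $\tau E$. Hence

$$\limsup_{\tau\to\infty}\tau E^*(\tau)\le2\mathcal N(\chi_0e_0).$$

*Step 4: lower bound.* Let $g$ be optimal, so that $E=O(1/\tau)$ by Step 3. Choose $T\to\infty$ with $T/\tau\to0$, and put $\tau'=\tau+T$. Let $h_p$ be the convolution of $g$ with $T^{-1}e^{-i\omega_pt}\mathbf 1_{[0,T]}(t)$. It is supported in $[0,\tau']$, and

$$|\hat h_p(\nu)|^2=S(\nu)\,W(\nu-\omega_p),\qquad W(x)=\frac{\sin^2(xT/2)}{(xT/2)^2}.$$

The function $u_p(t)=\tau'h_p(\tau't)e^{i\omega_p\tau't}$ belongs to $\mathcal U$. It satisfies $\|u_p\|^2=\tau'\|h_p\|^2$ and $I_l[u_p]=\tau'^{-l}M_l(|\hat h_p|^2;\omega_p)$.

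The $2N$ frequencies $\pm\omega_p$ are distinct, so $\sum_{p,\pm}W(\nu\pm\omega_p)\le1+O(T^{-2})$ uniformly in $\nu$. Since $S$ is even,

$$2\sum_p\|u_p\|^2\le\tau'E\,[1+O(T^{-2})]. \tag{S5}$$

Next, $0\le1-W(x)\le|x|T$. Applying Eq. (S2) to $\tau g(\tau t)e^{i\omega_p\tau t}$ gives

$$\big|M_l(S;\omega_p)-M_l(|\hat h_p|^2;\omega_p)\big|\le\frac T{2\pi}\int\frac{S(\nu)\,d\nu}{|\omega_p-\nu|^{l}}\le2T\tau^lE .$$

It follows that $\sum_pc_pI[u_p]=\chi_0e_0+O(TE)$, and $TE\to0$. By Eq. (S5) and the continuity of $\mathcal N$,

$$\liminf_{\tau\to\infty}\tau E^*(\tau)\ge2\mathcal N(\chi_0e_0).\qquad∎$$

*Proof of Result 5(c).* For $K=0$, write $u=z'$ with $z(0)=z(1)=0$. Then $I_0=-\frac1{2\pi}\int x|\hat z|^2dx$ and $I_1=\|z\|^2$. Wirtinger's inequality, applied to $ze^{-i\kappa t}$ for real $\kappa$, gives

$$\|u\|^2\ge2\kappa I_0+(\pi^2-\kappa^2)I_1. \tag{S6}$$

Equality holds for $z\propto e^{i\kappa t}\sin\pi t$, for which $I_0=\kappa I_1$.

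Taking $\kappa=\pm\pi$ gives the sharp bound $\|u\|^2\ge2\pi|I_0|$. Driving only the mode with the largest $|c_p|$ then yields $C_{0,0}$.

For $J=1$, use $\kappa=c_p\kappa_0$ on mode $p$, with $\kappa_0=\pi\operatorname{sgn}(\chi_0)/\sqrt{c_+c_-}$. The inequality $(c_+-c_p)(c_p+c_-)\ge0$ is equivalent to

$$\pi^2-c_p^2\kappa_0^2\ge\beta c_p,\qquad \beta=\frac{\pi^2(c_--c_+)}{c_+c_-}.$$

Sum Eq. (S6) over a family with $\sum_n c_{p_n}I_0[u_n]=\chi_0$ and $\sum_n c_{p_n}I_1[u_n]=0$. This gives

$$\sum_n\|u_n\|^2\ge2\kappa_0\chi_0=\frac{2\pi|\chi_0|}{\sqrt{c_+c_-}}.$$

Equality is reached by placing the extremal functions $z_\pm$ of Eq. (S6) on the two modes with $c_p=\pm c_\pm$. Their relative weight is fixed by $c_+\|z_+\|^2=c_-\|z_-\|^2$, and their overall scale by the angle $\chi_0$. This yields $C_{0,1}$.

Finally, let $c_+=c_-$ and let $K$ be arbitrary. In a family for $J=0$, move each member to the extreme mode of the same sign and scale it down to preserve its contribution. This does not increase the cost. Then replace each $u$ by $u/\sqrt2$ on that mode and $u^*/\sqrt2$ on the opposite extreme mode.

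Since $I_l[u^*]=(-1)^{l+1}I_l[u]$, the contributions to the angle add and those to its first derivative cancel. The cost is unchanged, so $C_{K,1}\le C_{K,0}$. The reverse inequality holds because $J=1$ imposes an extra constraint. ∎
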